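# SEPARATION OF WEIGHTED GRAPHS BY POLYNOMIAL INVARIANTS OF QUADRATIC DEGREE

Claude

*Autonomous unpublished manuscript*

Two nonisomorphic weighted graphs on $n$ vertices can always be told apart by a polynomial in the weights that does not depend on the labeling of the vertices. The degree required in the worst case has been known only to lie between a quadratic and a cubic function of $n$. We prove that it is quadratic. The invariants of a graph are treated as the moments of a latent-class model in which the labeling is hidden. Following Allman, Matias and Rhodes, we group the factors of this model into three blocks and apply Kruskal's theorem. The main step shows that blocks of size $128n^2$ have full rank for every choice of weights.

The same result gives the order of the separation degree for weighted uniform hypergraphs, and removes the dependence on the dimension from the known bound for point clouds. It also shows that every primitive permutation group of degree $m$, other than the alternating group, has separating invariants of degree $O(m\log^2 m)$.

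**1. Introduction.** A weighted graph is recorded as a matrix, and relabeling its vertices changes the matrix without changing the graph. Polynomials that are unaffected by relabeling therefore give natural coordinates on isomorphism classes. They appear in algebraic work on graph reconstruction [16], in estimation from randomly transformed observations [2], and in the analysis of invariant neural networks [10]. In each setting one needs to know at what degree these polynomials determine the underlying object.

Computations of Thiéry [16], published in 2000, suggested that a quadratic degree should be enough for graphs, but the bound he could prove was quartic. Hordan, Derksen, Petrache and Dym [10] recently obtained a cubic upper bound and a quadratic lower bound. We close this gap. Our results concern:

1. weighted graphs and digraphs on $n$ vertices, for which the degree is $\Theta(n^2)$;
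2. clouds of $n$ points up to rigid motions and relabeling, for which it is $O(n^2)$ uniformly in the dimension;
3. weighted $k$-uniform hypergraphs, for which it is $\Theta(n^k)$ when $k$ is fixed;
4. primitive permutation groups other than the alternating group, for which it is at most nearly linear in the number of points.

The starting point is the method by which Allman, Matias and Rhodes [1] identify latent structure models. They merge many conditionally independent variables into three composite ones, which have high enough rank for Kruskal's uniqueness theorem [12] to apply. For generic parameters, one example suffices to verify the rank condition. Separation, however, is a statement about all graphs, including those whose weights satisfy many algebraic coincidences. Most of our work goes into a rank bound that has no exceptional set.

**2. Background.** Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, and let a finite group $G$ act linearly on an $\mathbb F$-vector space $V$. The *separation degree* $D(G,V)$ is the least $d$ such that any two distinct orbits are distinguished by an invariant polynomial of degree at most $d$. We write $\beta(G,V)$ for the least $d$ such that the invariants of degree at most $d$ generate the ring of invariants. Then $D(G,V)\le\beta(G,V)$. See [5, 11] for the general theory.

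*Generating invariants.* For a group permuting $m\ge3$ coordinates, $\beta\le\binom m2$ [8, 9], and the alternating group attains this bound. For undirected graphs without loops, $m=\binom n2$, so the bound is about $n^4/8$. Thiéry [16] improved it by a term of order at most $n$, and proposed the value $\binom n2-1$ on the evidence of small cases. He also showed that the elementary symmetric polynomials in the weights, together with one quadratic invariant, generate the field of invariants. Thus degree $\binom n2$ separates generic graphs. As he observed, this system does not separate all graphs.

*Separating invariants.* The closest earlier work is [10]. For the symmetric group $S_n$ acting on the space $V$ of real symmetric matrices, with $n\ge3$, it is shown there that

$$
\tfrac12\bigl(n^2/4-1\bigr)\le D(S_n,V)\le\tfrac12\bigl(5n^3-2n^2-n\bigr). \tag{1}
$$

The upper bound comes from a polynomial that recognizes a matrix one row at a time. Symmetric functions fix the multiset of entries in a row, and Lagrange polynomials then fix their order. Each row contributes $O(n^2)$ to the degree. We use both of these operations, but show that the total can be kept to the order spent there on a single row.

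*The general approach.* The passage from a rank bound to a separation bound is an instance of the grouping method of [1]. For symmetric tensors, that method is also known as the reshaped Kruskal criterion [4]. Uniqueness of tensor decompositions was used in [2, 6] to recover linearly independent orbits from cubic invariants. Blum-Smith and Derksen [3] proved a counterpart of our Corollary 2 for generic orbits. What is new here is the rank bound, Theorem 3, and its consequences.

*Roadmap.* Section 3 describes an orbit as a latent-class model, and Section 4 uses Kruskal's theorem to reduce separation to interpolation. The results on matrices and graphs are in Section 5. Section 6 treats point clouds and hypergraphs, and Section 7 treats primitive groups. Section 8 contains the proofs.

**3. Orbits as latent-class models.** Let $\mu$ be a probability measure on $\mathbb F^m$ with distinct atoms $x_1,\dots,x_r$ and positive weights $\pi_1,\dots,\pi_r$. Put $\hat x=(1,x)$. The moments of $\mu$ of order at most $d$ are the entries of

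$$
\sum_{i=1}^r\pi_i\,\hat x_i^{\otimes d}. \tag{2}
$$

This tensor has the algebraic form of a latent-class model with $r$ classes and $d$ observed variables.

Now let $G$ permute the coordinates, and let $\mu_x$ be uniform on the orbit $Gx$. The hidden class is then the labeling under which $x$ is presented. For a polynomial $f$,

$$
\int f\,d\mu_x=\frac1{|G|}\sum_{g\in G}f(gx),
$$

and the right side is an invariant polynomial in $x$ of degree at most $\deg f$. So if all invariants of degree at most $d$ agree at $x$ and $y$, then $\mu_x$ and $\mu_y$ give the same tensor (2).

For a finite nonempty set $S\subset\mathbb F^m$, the *interpolation degree* $\delta(S)$ is the least $d$ such that every function $S\to\mathbb F$ is given by a polynomial of degree at most $d$. It cannot increase on passing to a subset.

Let $M$ have rows $\hat x$, for $x\in S$, and let $M^{(d)}$ be its row-wise tensor power, with rows $\hat x^{\otimes d}$. The columns of $M^{(d)}$ list the values on $S$ of the monomials of degree at most $d$. Hence $M^{(d)}$ has full row rank exactly when $d\ge\delta(S)$.

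**4. From Kruskal's theorem to separation.** The *Kruskal rank* of a matrix is the largest $I$ for which any $I$ of its rows are linearly independent. If $M_1,M_2,M_3$ each have $r$ rows, let $[M_1,M_2,M_3]$ be the sum over $i$ of the tensor products of their $i$th rows.

THEOREM 1 (Kruskal [12]; see also [15]). *Suppose $[M_1,M_2,M_3]=[N_1,N_2,N_3]$, where all six matrices have $r$ rows. If the Kruskal ranks of $M_1,M_2,M_3$ sum to at least $2r+2$, then after one common reordering of the rows of the $N_j$, each row of $N_j$ is a nonzero multiple of the corresponding row of $M_j$.*

Grouping the factors of (2) into two large blocks and one single factor gives the following.

COROLLARY 2. *Let $\mu$ be a probability measure with finite support $S$, and let $\nu$ be one supported on at most $|S|$ points. If their moments of order at most $2\delta(S)+1$ agree, then $\mu=\nu$. Consequently, for a permutation group $G$ and an invariant subspace $V$,*

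$$
D(G,V)\le 2\max_{x\in V}\delta(Gx)+1 .
$$

**5. Separation of weighted graphs.** For an $n\times n$ matrix $X$, let $\mathcal O(X)$ be its orbit under $S_n\times S_n$, that is, under independent permutations of the rows and of the columns. Our central result is the following rank bound.

THEOREM 3. *For every $n\ge2$ and every $X\in\mathbb F^{n\times n}$,*

$$
\delta(\mathcal O(X))\le128n^2 .
$$

To prove this, we eliminate members of the orbit by multiplying together polynomials that vanish on them, until one member is left. Fixing an entry that has $t$ possible values requires degree $t-1$, and can be made to divide the number of survivors by at least $t$. This would give a total degree of $O(n^2)$ if $t$ were always $O(n)$. But $t$ may be as large as $n^2$, and the count then gives only a cubic bound.

We therefore measure progress in a second way as well, by the number of multisets that each row and each column can still carry. When a column is expensive to fix, its entries should restrict the multisets of the rows that cross it. The proof shows that there is always a step whose degree is paid for by one of the two kinds of progress.

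COROLLARY 4. *Let $n\ge2$, and let $\mu$ and $\nu$ be probability measures on $\mathcal O(X)$ and $\mathcal O(Y)$, for any $n\times n$ matrices $X$ and $Y$. If their moments of order at most $256n^2+1$ agree, then $\mu=\nu$. Moreover, $D(G,V)\le256n^2+1$ for every subgroup $G\le S_n\times S_n$ and every $G$-invariant subspace $V\subseteq\mathbb F^{n\times n}$.*

The first assertion allows the hidden relabeling to have any distribution. The second, applied to simultaneous permutations of rows and columns, determines the order of growth left open by (1).

THEOREM 5. *Let $n\ge3$, and let $V$ be the space of all $n\times n$ matrices, of symmetric matrices, or of symmetric matrices with zero diagonal. Then*

$$
\frac{n(n-2)}4\le D(S_n,V)\le256n^2+1 .
$$

The lower bound uses the rotation argument of [10]. Applying it directly to graphs gains an asymptotic factor of two over (1). By Corollary 2, it also shows that the order $n^2$ in Theorem 3 is best possible. We have not tried to optimize the constant in the upper bound.

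Theorem 5 confirms, up to a constant factor, what Thiéry's proposed value predicts for separation. We do not obtain a quadratic bound for generators, and that question remains open. The quartic bound can, however, be lowered by combining known results on vector invariants.

PROPOSITION 6. *For $n$, $G$ and $V$ as in Corollary 4, $\beta(G,V)\le n^2(n-1)$.*

**6. Structures described by matrices.** Theorem 3 applies to other objects once they are mapped equivariantly to matrices by polynomials of low degree.

6.1. *Point clouds.* A cloud of $n$ points in $\mathbb R^p$ is a $p\times n$ matrix. Let $H$ be one of the groups $O(p)$ and $SO(p)$, or its extension by translations. The separation degree for $H\times S_n$ is defined as before. In [10] it is bounded below by $n^2/4-1$ for $p\ge2$ and $n\ge3$, and above by $O(pn^2)$ for $p\le n$. The factor $p$ is unnecessary.

THEOREM 7. *For all $p\ge1$ and $n\ge2$, and each of the four groups $H$,*

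$$
D(H\times S_n,\mathbb R^{p\times n})\le512n^2+2 .
$$

6.2. *Weighted hypergraphs.* Here we group variables a second time, so that a whole set of coordinates becomes one entry of a matrix.

THEOREM 8. *Let $n\ge2$, and let $G\le S_n$ act on a nonempty finite set $\Omega$. Suppose $\Omega$ is the union of sets $B_{ij}$, $1\le i,j\le n$, each of size at most $b$, such that $gB_{ij}=B_{g(i)g(j)}$ for all $g\in G$. Then*

$$
D(G,\mathbb F^\Omega)\le258\,bn^2+1 .
$$

COROLLARY 9. *Fix $k\ge2$, and let $V$ be the space of weighted $k$-uniform hypergraphs on $n$ vertices. As $n\to\infty$,*

$$
(1-o(1))\,(n/k)^k\le D(S_n,V)\le258\,n^2\binom{n-2}{k-2}+1 .
$$

The separation degree is thus proportional to the number of weights. The general bound of [8, 9] is proportional to the square of that number.

**7. Primitive permutation groups.** Every invariant of the alternating group $A_m$ of degree less than $\binom m2$ is symmetric. The quadratic bound for permutation groups therefore cannot be improved in general, even for separation. Among primitive groups, this is the only obstacle.

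THEOREM 10. *If $G\ne A_m$ is a primitive permutation group of degree $m\ge2$, then*

$$
D(G,\mathbb F^m)\le259\,m(\log_2m)^2 .
$$

Since $D(S_m,\mathbb F^m)=m$, the order of this bound cannot be improved by more than the logarithmic factors. The proof uses Maróti's description [13] of the large primitive groups, and so depends on the classification of finite simple groups. None of our other results does.

**8. Proofs.**

PROOF OF COROLLARY 2. Put $r=|S|$ and $d=\delta(S)$. If $r=1$, the first moments give the result, so let $r\ge2$. Grouping the factors of the moment tensor of order $2d+1$ into blocks of sizes $d,d,1$ writes it as

$$
[\operatorname{diag}(\pi)M^{(d)},\,M^{(d)},\,M].
$$

The first two matrices have Kruskal rank $r$. The rows of $M$ are distinct and begin with 1, so $M$ has Kruskal rank at least 2.

Adding points of weight zero if necessary, write the tensor of $\nu$ in the same way, with a matrix $N$ of $r$ rows and weights $\pi'$. By Theorem 1, after reordering, the rows of $N$ are multiples of those of $M$. All these rows begin with 1, so $N=M$. Equality of the moments of order at most $d$ now reads $(\pi-\pi')^TM^{(d)}=0$, whence $\pi=\pi'$.

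For the last assertion, apply this to $\mu_x$ and $\mu_y$, taking for $\mu$ one with the larger support. □

PROOF OF THEOREM 3. Let $P$ be a finite nonempty set of vectors. We say that $P$ can be *cut* to a nonempty set $P'$ at *cost* $c$ if

$$
P'=\{p\in P: f(p)\ne0\}
$$

for some polynomial $f$ of degree at most $c$. The costs of successive cuts add, since their polynomials can be multiplied.

We begin with three elementary facts. The coordinate-by-coordinate elimination in (b) is familiar from work on standard monomials (compare [7]), and the device in (c) is used in [10].

LEMMA 11. *Let $J$ be a set of coordinates.*

(a) *If every nonempty subset of $P$ can be cut to a single point at cost $c$, then $\delta(P)\le c$.*

(b) *Suppose each coordinate in $J$ takes at most $t$ values on $P$, where $t\ge2$. Then $P$ can be cut to a set $P'$ on which these coordinates are constant, at cost $t\log_t(|P|/|P'|)$.*

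(c) *Suppose the multiset $\{p_e:e\in J\}$ takes at most $L$ values as $p$ ranges over $P$. Then $P$ can be cut at cost $L|J|$ to a set on which this multiset is constant.*

PROOF. For (a), cut $P$ to a point $p_1$ using $f_1$, then cut $P\setminus\{p_1\}$ to a point $p_2$ using $f_2$, and so on. The matrix $(f_i(p_j))$ is triangular with nonzero diagonal, so the $f_i$ span the functions on $P$.

For (b), treat the coordinates in turn. If a coordinate takes $a$ values on the current set, keep a least frequent value and remove the others with $a-1$ linear factors. The size of the set is divided by at least $a$. Concavity of the logarithm gives $a-1\le(t-1)\log_ta$ for $1\le a\le t$, and summing over the coordinates proves the claim.

For (c), choose one of the multisets. Each of the others differs from it in the value of some elementary symmetric polynomial in the coordinates in $J$. Each can therefore be removed by a factor of degree at most $|J|$ that does not vanish on the chosen one. □

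Fix $X$, and put $\lambda=\log_2n\ge1$. The maximum of $x^{-1/6}\log_2x$ is $3.18\ldots$, so

$$
\lambda\le3.2\,n^{1/6}. \tag{3}
$$

A *line* is the set of positions in a row or in a column. For a nonempty set $S\subseteq\mathcal O(X)$ and a line $\ell$, let $L_\ell(S)$ be the number of distinct multisets $\{s_e:e\in\ell\}$ with $s\in S$. For a row, each of these is the multiset of some row of $X$, and similarly for a column. Hence $1\le L_\ell(S)\le n$. Define

$$
\Phi(S)=\log_n|S|+\sum_\ell\log_nL_\ell(S).
$$

Every term is nonnegative, and none increases on passing to a subset. There are $2n$ lines and $|S|\le n^{2n}$, so $\Phi(S)\le4n$.

Call a cut from $S$ to a proper subset $S'$ *efficient* if it can be made at cost

$$
32n\bigl(\Phi(S)-\Phi(S')\bigr).
$$

We will show that every $S\subseteq\mathcal O(X)$ with $|S|\ge2$ has an efficient cut. Fix such a set $S$. The definitions that follow all refer to it.

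A position $e$ is *free* if $s_e$ is not constant on $S$. Let $F_\ell$ be the set of free positions of $\ell$, let $u_\ell=|F_\ell|$, and call $\ell$ *active* if $u_\ell\ge1$. At least one line is active. The *content* of $s\in S$ on $\ell$ is the multiset $\{s_e:e\in F_\ell\}$. Since the other entries of $\ell$ are constant, the content and the full multiset determine each other. There are thus $L_\ell=L_\ell(S)$ contents on $\ell$. Let $\rho_\ell(c)$ be the proportion of these $L_\ell$ contents that contain the value $c$.

For $e\in\ell$, let $\ell_e$ denote the other line through $e$. For $s\in S$, define the *gain*

$$
\gamma(\ell,s)=\sum_{e\in F_\ell}\log_n\frac1{\rho_{\ell_e}(s_e)} .
$$

Each term is finite and nonnegative. Suppose all members of a nonempty set $S'\subseteq S$ agree with $s$ on $\ell$. Then $L_{\ell_e}(S')\le\rho_{\ell_e}(s_e)L_{\ell_e}$ for each $e\in F_\ell$. The lines $\ell_e$ are distinct, so

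$$
\Phi(S)-\Phi(S')\ge\log_n\frac{|S|}{|S'|}+\gamma(\ell,s). \tag{4}
$$

Call a value of $X$ *rare* if it occurs in $X$ at most $\sqrt n$ times. A rare value lies in at most $\sqrt n$ rows and at most $\sqrt n$ columns of $X$, and hence in at most $\sqrt n$ contents on any line. At most $n^{3/2}$ values of $X$ are not rare.

The multiset of entries in all the free positions of the matrix is the same for every $s\in S$, since it is obtained from the entries of $X$ by deleting the constant ones. Let $T$ be the number of its members that are rare, counted with multiplicity. Then at most $T+n^{3/2}$ distinct values occur in free positions. Put

$$
T^*=\max\{T,\lambda n^{3/2}\},\qquad A_\ell=\min\{L_\ell u_\ell,\,3T^*\}.
$$

LEMMA 12. *Let $\ell$ be active, and let $P_\ell$ be the projection of $S$ to the coordinates in $F_\ell$. Then*

$$
\delta(P_\ell)\le A_\ell+n\log_n|P_\ell| .
$$

PROOF. Let $P\subseteq P_\ell$ be nonempty. It is enough to cut $P$, at cost $A_\ell$, to a set whose points all have the same set of values. Each coordinate then takes at most $n$ values, so Lemma 11(b) reaches a single point at a further cost of $n\log_n|P_\ell|$, and Lemma 11(a) applies.

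Lemma 11(c) makes such a cut at cost $L_\ell u_\ell$. It remains to make one at cost $3T^*$.

For a value $c$ occurring in $P$, let $q_c$ be the Lagrange polynomial equal to 1 at $c$ and to 0 at every other value occurring in $P$. The polynomial $\sum_{e\in F_\ell}q_c(x_e)$ counts the occurrences of $c$, so it cuts to the points containing $c$. The polynomial $\prod_{e\in F_\ell}(x_e-c)$, of degree at most $n$, is nonzero exactly at the points not containing $c$.

Suppose a rare value $c$ occurs in $P$. Cut to the points containing $c$, at cost $T+n^{3/2}$. At most $\sqrt n$ contents remain, and Lemma 11(c) leaves one of them at cost $n^{3/2}$. The total is $T+2n^{3/2}\le3T^*$.

Suppose instead that no rare value occurs in $P$. Then every $q_c$ has degree at most $n^{3/2}$. As long as two different sets of values remain, choose a value $c$ that belongs to some but not all of them. We can keep either the points containing $c$ or the others at cost $n^{3/2}$, and one of these choices at least halves the number of sets of values. That number is initially at most $n$. There are therefore at most $\lambda$ steps, of total cost $\lambda n^{3/2}\le T^*$. □

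The next lemma lets us choose between the two kinds of progress in (4).

LEMMA 13. *If $A_\ell\le31n\,\gamma(\ell,s)$ for some active line $\ell$ and some $s\in S$, then $S$ has an efficient cut.*

PROOF. Write $\gamma=\gamma(\ell,s)$ and $h=\log_n|P_\ell|$. By Lemma 12, the indicator function of any point of $P_\ell$ is given by a polynomial of degree at most

$$
31n\gamma+nh\le32n\max\{\gamma,h\}.
$$

So $S$ can be cut at this cost to any fiber of the projection $S\to P_\ell$. All fibers are proper subsets, because $\ell$ is active. By (4), passing to the fiber of $s$ lowers $\Phi$ by at least $\gamma$, and passing to a smallest fiber lowers it by at least $h$. One of these two cuts is efficient. □

LEMMA 14. *The set $S$ has an efficient cut.*

PROOF. For an active line $\ell$, let

$$
U_\ell=\{c:\rho_\ell(c)>u_\ell/(2n)\}.
$$

Each content has at most $u_\ell$ distinct values, so $\sum_c\rho_\ell(c)\le u_\ell$ and $|U_\ell|\le2n$. If $s\in S$, $e\in F_\ell$ and $s_e\notin U_\ell$, then

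$$
\log_n\frac1{\rho_\ell(s_e)}\ge\log_n\frac{2n}{u_\ell}\ge\frac1\lambda. \tag{5}
$$

We distinguish five cases, assuming in each that the earlier ones do not apply.

*Case 1: for some line $\ell$ and some $e\in F_\ell$, the proportion of $s\in S$ with $s_e\notin U_\ell$ is at most $n^{-1/16}$.* If the proportion is zero, the free coordinate $e$ takes at most $2n$ values. Lemma 11(b), with $J=\{e\}$ and $t=2n$, then gives an efficient cut. If the proportion is positive, use $\prod_{c\in U_\ell}(x_e-c)$. This costs $2n$ and lowers $\log_n|S|$ by at least $1/16$, so it is efficient.

From now on Case 1 does not apply. Thus, for every active line $\ell$ and every $e\in F_\ell$, a uniformly chosen $s\in S$ has $s_e\notin U_{\ell_e}$ with probability greater than $n^{-1/16}$. Applying (5) to the lines $\ell_e$ and averaging, we find for every active $\ell$ some $s\in S$ with

$$
\gamma(\ell,s)\ge\frac{u_\ell}{\lambda n^{1/16}} . \tag{6}
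$$

*Case 2: some active line $\ell$ has $L_\ell\le n^{3/4}$.* Take $s$ as in (6). Since $A_\ell\le n^{3/4}u_\ell$, inequality (3) gives

$$
\frac{A_\ell}{n\gamma(\ell,s)}\le\lambda n^{-3/16}\le3.2,
$$

and Lemma 13 applies.

*Case 3: $T\ge\lambda n^{3/2}$.* Take any $s\in S$. Some column $\ell$ has at least $T/n>0$ free positions $e$ at which $s_e$ is rare. For each such $e$ the row $\ell_e$ is active, so it has more than $n^{3/4}$ contents. At most $\sqrt n$ of them contain $s_e$. Therefore $\rho_{\ell_e}(s_e)\le n^{-1/4}$, and $\gamma(\ell,s)\ge T/(4n)$. Since $A_\ell\le3T\le12n\gamma(\ell,s)$, Lemma 13 applies.

*Case 4: some line $\ell$ has $u_\ell\ge n^{9/10}$.* Now $T^*=\lambda n^{3/2}$. With $s$ as in (6), inequality (3) gives

$$
\frac{A_\ell}{n\gamma(\ell,s)}\le3\lambda^2n^{1/2+1/16-9/10}\le3\lambda^2n^{-1/3}\le3(3.2)^2<31,
$$

and Lemma 13 applies again.

*Case 5: every line has fewer than $n^{9/10}$ free positions.* Fix an active line $\ell$. For $s\in S$, put

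$$
I(s)=\{e\in F_\ell:s_e\notin U_{\ell_e}\},
$$

and let $I$ be one of these sets of the largest size. We make four cuts.

(i) Use $\prod_{e\in I}\prod_{c\in U_{\ell_e}}(x_e-c)$, at cost $2n|I|$. The survivors are the $s$ with $I(s)\supseteq I$. By maximality, they all have $I(s)=I$.

(ii) Each coordinate $e\in F_\ell\setminus I$ now takes its values in $U_{\ell_e}$. Make these coordinates constant by Lemma 11(b), with $t=2n$.

(iii) All entries of $\ell$ outside $I$ are now constant, so there are at most $L_\ell\le n$ possibilities for the multiset on $I$. Make it constant by Lemma 11(c), at cost $n|I|$.

(iv) Each coordinate in $I$ now takes at most $n$ values. Make these coordinates constant by Lemma 11(b), with $t=n$.

Let $S'$ be the resulting set. Its members agree on $\ell$, so $S'\ne S$. The total cost is at most

$$
3n|I|+2n\log_n(|S|/|S'|).
$$

Take $s\in S'$. For each $e\in I$ we have $s_e\notin U_{\ell_e}$ and $u_{\ell_e}<n^{9/10}$. The first inequality in (5) therefore gives $\gamma(\ell,s)\ge|I|/10$. By (4), the cost is at most $30n(\Phi(S)-\Phi(S'))$, and the cut is efficient. □

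To finish the proof of Theorem 3, start from any nonempty $S\subseteq\mathcal O(X)$ and apply Lemma 14 repeatedly until one point remains. The costs telescope, and their sum is at most $32n\Phi(S)\le128n^2$. Lemma 11(a) gives the theorem. □

PROOF OF COROLLARY 4. By Theorem 3, the supports of $\mu$ and $\nu$ have interpolation degree at most $128n^2$, as does every orbit of a subgroup of $S_n\times S_n$. Apply Corollary 2, exchanging $\mu$ and $\nu$ if $\nu$ has the larger support. □

PROOF OF THEOREM 5. The upper bound is in Corollary 4. For the lower bound we adapt the rotation argument of [10], in a form that also covers hypergraphs.

LEMMA 15. *Let $q_1,\dots,q_k$ be pairwise coprime positive integers with sum at most $n$ and product $Q$. Then the separation degree of weighted $k$-uniform hypergraphs on $n$ vertices is at least $Q$.*

PROOF. Choose $k$ disjoint sets of vertices and identify the $a$th with $\mathbb Z/q_a\mathbb Z$. For real $\theta$, let $x^\theta$ give the edge consisting of one vertex $i_a$ from each set the weight

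$$
\cos\Bigl(\theta+2\pi\sum_{a=1}^k i_a/q_a\Bigr),
$$

and give all other edges weight zero. A cyclic shift of the $a$th set changes $\theta$ by $2\pi/q_a$. So for any invariant $f$, the trigonometric polynomial $f(x^\theta)$ has all the periods $2\pi/q_a$, and hence the period $2\pi/Q$. Its degree is at most $\deg f$, so it is constant when $\deg f<Q$. But the $x^\theta$ form an infinite set, and cannot all lie in one orbit. □

Take $k=2$, $q_1=\lfloor(n-1)/2\rfloor$ and $q_2=q_1+1$, so that $Q\ge n(n-2)/4$. The graphs $x^\theta$ are symmetric matrices with zero diagonal, so they belong to each of the three spaces. □

PROOF OF PROPOSITION 6. Let $R$ be the polynomial ring in the entries of an $n\times n$ matrix, and let $y_{ia}$ be the $a$th elementary symmetric polynomial of row $i$. The $y_{ia}$ generate a polynomial subring $R_1$, on which $S_n$ acts by permuting the index $i$. Put $R_0=R_1^{S_n}$, and note that $R_0\subseteq R^G$.

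We use two facts about $S_n$ acting simultaneously on any number of sets of $n$ variables, in characteristic zero. The invariants are generated in degree at most $n$ [17], and the polynomial ring is generated as a module over them in degree at most $\binom n2$ [14].

The second fact, applied to each row, shows that $R$ is generated as an $R_1$-module in degree at most $n\binom n2$. Since $\deg y_{ia}\le n$, it also shows that $R_1$ is generated as an $R_0$-module in degree at most $n\binom n2$. Hence $R$ is generated as an $R_0$-module in degree at most $n^2(n-1)$. Averaging over $G$ is $R_0$-linear, so the same holds for $R^G$. By the first fact, $R_0$ is generated as an algebra in degree at most $n^2$. This proves the claim for the full matrix space. Every invariant on $V$ is the restriction of one on the full space, as one sees by extending it and averaging. □

PROOF OF THEOREM 7. Moving the centroid to the origin is a linear map that commutes with orthogonal maps and with relabeling. Composing with it reduces the problem to $H=O(p)$ or $H=SO(p)$.

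Let $X$ and $Y$ lie in different orbits. If the Gram matrices $X^TX$ and $Y^TY$ are not in the same $S_n$-orbit, Corollary 4 separates $X$ from $Y$ in degree at most $2(256n^2+1)$.

Otherwise $X$ and $Y$ are in the same orbit of $O(p)\times S_n$, so $H=SO(p)$. After relabeling, $Y=RX$ for an orthogonal $R$ with $\det R=-1$. Whenever $\sigma X=R'X$ with $\sigma\in S_n$ and $R'\in O(p)$, we must have $\det R'=1$. Indeed, $Y=RR'^{-1}\sigma X$ would otherwise lie in the orbit of $X$. In particular no reflection fixes $X$, so $X$ has rank $p\le n$.

Choose $p$ columns $J$ with $\det X_J\ne0$. By Theorem 3, there is a polynomial $f$ of degree at most $128n^2$ equal to 1 at $X^TX$ and to 0 on the rest of $\mathcal O(X^TX)$. Then

$$
h(Z)=\sum_{\sigma\in S_n}f\bigl((\sigma Z)^T(\sigma Z)\bigr)\det(\sigma Z)_J
$$

is invariant under $SO(p)\times S_n$, and has degree at most $256n^2+n$. At $Z=X$, only those $\sigma$ that preserve the Gram matrix contribute. For each of them $\sigma X=R'X$ with $\det R'=1$, so each contributes $\det X_J$. Thus $h(X)\ne0$, while $h(Y)=-h(X)$. □

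PROOF OF THEOREM 8. Fix $x\in\mathbb F^\Omega$. Choose $z\in\mathbb F$ at which distinct polynomials among the $\prod_{\omega\in B_{ij}}(Z-x_\omega)$ take distinct values. Define

$$
\varphi(y)_{ij}=\prod_{\omega\in B_{ij}}(z-y_\omega),
$$

with empty products equal to 1. This is an equivariant polynomial map of degree at most $b$, so it sends $Gx$ into $\mathcal O(\varphi(x))$. For $y\in Gx$, the multiset of $y$ on $B_{ij}$ is the multiset of $x$ on one of the sets $B_{i'j'}$. By the choice of $z$, it is determined by $\varphi(y)_{ij}$.

Let $P\subseteq Gx$ be nonempty. Composing an indicator polynomial from Theorem 3 with $\varphi$ cuts $P$, at cost $128bn^2$, to a set on which $\varphi$ is constant. Since the $B_{ij}$ cover $\Omega$, each coordinate takes at most $b$ values on this set. If $b=1$, the set is a single point. If $b\ge2$, Lemma 11(b) cuts it to a point at cost $b\log_2n!\le bn^2$. Hence $\delta(Gx)\le129bn^2$ by Lemma 11(a), and Corollary 2 completes the proof. □

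PROOF OF COROLLARY 9. For $i\ne j$, let $B_{ij}$ consist of the $\binom{n-2}{k-2}$ edges containing $i$ and $j$, and put $B_{ii}=\varnothing$. Theorem 8 gives the upper bound. For the lower bound, apply Lemma 15 to the $k$ largest primes not exceeding $n/k$. By the prime number theorem, each is $(1-o(1))n/k$. □

PROOF OF THEOREM 10. By [13], Theorem 1.1, a primitive group $G$ of degree $m$ satisfies one of the following:

1. $(A_a)^r\le G\le S_a\wr S_r$, acting on the $m=\binom ak^r$ ordered $r$-tuples of $k$-subsets of an $a$-element set;
2. $G$ is one of the Mathieu groups $M_{11},M_{12},M_{23},M_{24}$ in its 4-transitive action;
3. $|G|\le m^{1+\log_2m}$.

The four Mathieu groups have order less than $m^7$. So in the last two cases $|G|\le m^{7\log_2m}$. Each coordinate takes at most $m$ values on an orbit, and Lemma 11(a) and (b) give $\delta(Gx)\le7m\log_2m$. Corollary 2 then gives the claim.

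In the first case we may assume $1\le k\le a/2$, by taking complements. Then $m\ge(a/k)^{kr}\ge2^{kr}$. If $kr=1$, then $G=S_m$, and the elementary symmetric polynomials separate the orbits in degree at most $m$.

Suppose $kr\ge2$. The wreath product acts faithfully on the union of $r$ disjoint copies of the $a$-element set, which has $n=ar$ elements. Regard each of the $m$ points as a $kr$-subset of this union. For $i\ne j$, let $B_{ij}$ consist of the points containing both $i$ and $j$, and put $B_{ii}=\varnothing$. These sets cover all the points and are permuted as Theorem 8 requires.

The proportion of points in $B_{ij}$ is $(k/a)^2$ if $i$ and $j$ lie in different copies. If they are distinct elements of one copy, it is $k(k-1)/(a(a-1))\le(k/a)^2$. With $b=\max|B_{ij}|$, we therefore have

$$
bn^2\le m(kr)^2\le m(\log_2m)^2,
$$

and Theorem 8 gives the result. □
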